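\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{array}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\hp}{\hat p}
\newcommand{\hq}{\hat q}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{The Classification of Tight Chiral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} when it has only $2p_1\cdots p_{n-1}$ flags. Cunningham and Pellicer showed that tight chiral polytopes have rank at most $4$, and that those of rank $4$ cover members of $11$ families. We classify all tight chiral polytopes up to isomorphism, which solves a problem of Cunningham. The polyhedra correspond to pairs of residues, and the $4$-polytopes to quadruples of residues, subject to explicit congruences. We give presentations for the groups, determine the Schl\"afli types of tight chiral $4$-polytopes, and count the tight chiral polyhedra of each type. The same theorem classifies the tight orientably regular polytopes of every rank.
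\end{abstract}

\section{Introduction}

Abstract polytopes are ranked partially ordered sets modelled on the face-lattices of convex polytopes. The most symmetric ones are the \emph{regular} polytopes, whose automorphism groups are transitive on the flags, and the \emph{chiral} polytopes, which admit all combinatorial rotations but no reflection. Any polytope of type $\{p_1,\ldots,p_{n-1}\}$ needs at least $2p_1\cdots p_{n-1}$ flags, and those that need no more are called \emph{tight} \cite{smallest-regular,tight-polytopes}.

The types of tight orientably regular polytopes were found in \cite{tight2}, and the tight regular polyhedra were classified in \cite{tight3}. In the chiral case, Cunningham found the types that occur in rank $3$ \cite{tight-chiral-polyhedra} and ruled out ranks $6$ and higher \cite{non-flat}. He then asked for a full classification of the tight chiral polyhedra and $4$-polytopes \cite[Problem 1]{non-flat}. The closest result is due to Cunningham and Pellicer \cite{CP}. They ruled out rank $5$ and classified the \emph{atomic} chiral $4$-polytopes, which are the tight chiral $4$-polytopes that cover no smaller one. These form $11$ families. Their work leaves open which covers of the atomic polytopes are tight, and which types occur in rank $4$.

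In this paper we give the full classification. To state it, let $\hp=p/2$ if $p$ is even and $\hp=p$ if $p$ is odd. Let $U(N)$ be the group of those $\lambda\in\Z_N$ that are congruent to $\pm1$ modulo each prime divisor of $N$, where the sign may depend on the prime. For $\lambda\in U(N)$, let
\[ d(\lambda)=N/\gcd(N,\lambda-1) \]
be the additive order of $\lambda-1$. We call a pair $(\lambda,\mu)\in U(\hp)\times U(\hq)$ \emph{admissible for $\{p,q\}$} if
\begin{itemize}
\item[(A1)] $d(\lambda)$ and $d(\mu)$ both divide $\gcd(\hp,\hq,\lambda+\mu)$, and
\item[(A2)] $d(\mu)=\hq$ if $p$ is odd, and $d(\lambda)=\hp$ if $q$ is odd.
\end{itemize}
By an \emph{oriented rotary polytope} we mean a chiral or orientably regular polytope with a chosen orientation.

\begin{theorem}\label{t:main}
Let $n\ge3$, and let $p_1,\ldots,p_{n-1}\ge2$ be integers. The isomorphism classes of tight oriented rotary polytopes of type $\{p_1,\ldots,p_{n-1}\}$ are in bijection with the lists
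\[ (\lambda_1,\mu_1;\ \lambda_2,\mu_2;\ \ldots;\ \lambda_{n-2},\mu_{n-2}) \]
that satisfy the following conditions.
\begin{enumerate}
\item Each pair $(\lambda_i,\mu_i)$ is admissible for $\{p_i,p_{i+1}\}$.
\item For $1\le i\le n-3$, we have $\mu_i^2=\lambda_{i+1}^2$, and both $d(\lambda_i)$ and $d(\mu_{i+1})$ divide $\mu_i-\lambda_{i+1}$.
\item If $n\ge5$, then every entry has square $1$.
\end{enumerate}
Duality reverses the list, and a change of orientation inverts each entry. In particular, the polytope is chiral if and only if some entry has square different from $1$.
\end{theorem}

Thus the tight chiral polytopes, taken without orientation, correspond to unordered pairs of distinct, mutually inverse lists, and these have length $2$ or $4$. A presentation for the group can be read off from the list (Corollary~\ref{c:presentation}). Solving the congruences gives the types in rank $4$.

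\begin{theorem}\label{t:types}
There is a tight chiral $4$-polytope of type $\{p,q,r\}$ if and only if every entry next to an odd entry $s$ is an even divisor of $2s$, and there is a prime $\ell$ whose exponents $a,b,c$ in $p,q,r$ satisfy one of the following.
\begin{enumerate}
\item $\ell$ is odd, $1\le b\le\min(a,c)$, and $\max(a,c)\ge2$.
\item $\ell$ is odd, $b\ge2$, both $a$ and $c$ lie in $[1,b]$, and $p$ and $r$ are even.
\item $\ell=2$, $3\le b\le\min(a,c)+1$, and $\max(a,b,c)\ge5$.
\item $\ell=2$, $b\ge5$, and both $a$ and $c$ lie in $[3,b+1]$.
\item $\ell=2$, $b\ge4$, $\min(a,c)\ge2$, and $b+1\in\{a,c\}$.
\end{enumerate}
\end{theorem}

We also count the tight chiral polyhedra of each type (Theorem~\ref{t:count}), and show that each of them is the facet of a self-dual tight chiral $4$-polytope (Corollary~\ref{c:facet}). The proofs use neither the classification of atomic polytopes nor a computer.

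In rank $3$ our groups are products of two cyclic groups, and parts of this class have been studied in the theory of maps. A tight oriented rotary polyhedron without multiple edges is a regular Cayley map for a cyclic group. Conder and Tucker \cite{CT} classified such maps, and we take from them the idea of starting with It\^o's theorem and the commutator subgroup. When $p$ and $q$ are powers of $2$, our groups are among the exact bicyclic $2$-groups treated recently in \cite{FSW,Hu}. We do not use the classifications in those papers.

\section{Background}

We recall what we need about polytopes, referring to \cite{arp}, \cite{chiral} and \cite[Section 2]{CP} for the definitions. Then we give two arithmetic lemmas. All polytopes are finite, and functions are composed from right to left.

\subsection{Regularity and chirality}

Let $\calP$ be a chiral or orientably regular $n$-polytope of type $\{p_1,\ldots,p_{n-1}\}$, with base flag $\Phi$. Its \emph{rotation group} $\G^+(\calP)$ is generated by the automorphisms $\s_1,\ldots,\s_{n-1}$, where $\s_i$ takes $\Phi$ to $(\Phi^i)^{i-1}$. If $\calP$ is chiral, this is the whole automorphism group. The generator $\s_i$ has order $p_i$, and
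\begin{equation}\label{eq:standard}
\s_i^{p_i}=1, \qquad (\s_i\cdots\s_j)^2=1 \quad (i<j).
\end{equation}
The generators also satisfy the \emph{intersection condition}
\begin{equation}\label{eq:int}
\gen{\s_1,\ldots,\s_i}\cap\gen{\s_j,\ldots,\s_{i+1}}=\gen{\s_j,\ldots,\s_i} \qquad (2\le j\le i+1\le n-1).
\end{equation}
Conversely, a group with generators of orders $p_i\ge2$ that satisfy (\ref{eq:standard}) and (\ref{eq:int}) is the rotation group of such a polytope (see \cite[Theorem 1]{chiral} and \cite[Lemma 2.3]{CP}).

The group $\G^+(\calP)$ has two orbits on the flags. An \emph{orientation} is a choice of one orbit, from which the base flag is then taken. Isomorphisms of oriented polytopes are required to preserve this choice, so two oriented rotary polytopes are isomorphic exactly when some isomorphism of their rotation groups matches their generators. We always compare groups in this sense.

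The other orientation gives the \emph{enantiomorph} $\calP^*$, and $\calP$ is regular if and only if $\calP\cong\calP^*$. Any flag $\Phi^i$ may serve as the base flag of $\calP^*$. If $1\le i\le n-2$, this choice replaces $\s_i$ and $\s_{i+1}$ by their inverses. The dual of $\calP$ has generators $\s_{n-1}^{-1},\ldots,\s_1^{-1}$.

\subsection{Tight polytopes}

The polytope $\calP$ is tight if and only if $|\G^+(\calP)|=p_1\cdots p_{n-1}$, and this holds if and only if $\G^+(\calP)=\gen{\s_1}\cdots\gen{\s_{n-1}}$. All sections of a tight polytope are tight (see \cite[Section 2.4]{CP} for these facts).

Accordingly, we call $\G=\gen{\s_1,\ldots,\s_{n-1}}$ a \emph{tight rotation group} of rank $n$ and type $\{p_1,\ldots,p_{n-1}\}$ if it satisfies (\ref{eq:standard}) and, for all $i\le j$, each element of $\gen{\s_i,\ldots,\s_j}$ has a unique expression
\[ \s_i^{k_i}\cdots\s_j^{k_j} \qquad (k_m\in\Z_{p_m}). \]
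This normal form implies (\ref{eq:int}). Hence the tight rotation groups are exactly the groups of the tight oriented rotary polytopes, and it is these groups that we classify.

\subsection{Geometric sums}

For a unit $\kappa$ of a commutative ring, define $[j]_\kappa$ for all $j\in\Z$ by $[0]_\kappa=0$ and $[j+1]_\kappa=\kappa[j]_\kappa+1$. Thus $[j]_\kappa=1+\kappa+\cdots+\kappa^{j-1}$ for $j>0$. The following is the full period theorem for linear congruential sequences \cite{HD}.

\begin{lemma}\label{l:period}
Suppose that $\kappa\equiv1$ modulo every prime divisor of $N$, and also modulo $4$ if $4$ divides $N$. Then $[i]_\kappa=[j]_\kappa$ in $\Z_N$ if and only if $i\equiv j\pmod N$.
\end{lemma}

The hypothesis passes to the divisors of $N$, and so $\gcd([j]_\kappa,N)=\gcd(j,N)$. It holds for $\kappa=\mu^2$ whenever $\mu\in U(N)$. We may therefore define a permutation $\phi_\mu$ of $\Z_N$ by
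\begin{equation}\label{eq:phi}
[\phi_\mu(j)]_{\mu^2}=-\mu\,[j]_{\mu^2}.
\end{equation}
This definition is compatible with reduction modulo any divisor of $N$. Similar permutations appear in the description of skew morphisms in \cite{KN}.

For a prime $\ell$, we write $\ell^*=\ell$ if $\ell$ is odd, and $\ell^*=4$ if $\ell=2$.

\begin{lemma}\label{l:phi}
Let $\mu,\nu\in U(N)$, and let $\theta=\phi_\mu^{-1}\phi_\nu$. Then $\theta^2$ is the identity if and only if $\mu^2=\nu^2$, and $\theta$ is the identity if and only if $\mu=\nu$.
\end{lemma}

\begin{proof}
We use $v=[j]_{\mu^2}$ as a coordinate on $\Z_N$, and we put $\omega=\nu\mu^{-1}$. If $\mu^2=\nu^2$, then $\theta$ becomes $v\mapsto\omega v$. So both statements follow once we show that $\theta^2$ is not the identity when $\mu^2\ne\nu^2$.

Replace $N$ by a minimal divisor modulo which $\mu^2$ and $\nu^2$ differ. Then $N$ is a power of a prime $\ell$, and $\delta=\nu^2-\mu^2$ satisfies $\ell\delta=0$. Both squares are congruent to $1$ modulo $\gcd(N,\ell^*)$, so $\ell^*$ divides $N$ and $\delta$. It follows that $\delta^2=0$, that $v\equiv j\pmod{\ell^*}$, and that $\delta\binom v2$ depends only on $v$ modulo $\ell^*$. Hence for $j\ge0$,
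\[ [j]_{\nu^2}=\sum_{i=0}^{j-1}(\mu^2+\delta)^i=T(v), \qquad\text{where}\quad T^{\pm1}(v)=v\pm\delta\binom v2. \]
Choose $s=\pm1$ with $s\equiv-\nu\pmod{\ell^*}$. In the coordinate $v$, the permutation $\phi_\nu$ is
\[ T^{-1}(-\nu T(v))=-\nu v+\delta\left(s\binom v2-\binom{sv}2\right), \]
and the expression in parentheses is $0$ if $s=1$ and $-v^2$ if $s=-1$. Thus $\theta(v)=\omega v+\eta v^2$ for some multiple $\eta$ of $\delta$, and
\[ \theta^2(v)=\omega^2v+\eta\omega(1+\omega)v^2. \]
Suppose that this is the identity. If $\ell=2$, then the last term vanishes and so $\omega^2=1$. If $\ell$ is odd, then subtracting the values at $v=1$ and $v=-1$ again gives $\omega^2=1$. This contradicts $\mu^2\ne\nu^2$.
\end{proof}

\section{Tight orientable rotary polyhedra}\label{s:polyhedra}

In this section we prove Theorem~\ref{t:main} for $n=3$. We first attach an admissible pair to each tight rotation group. Then we show that the pair determines the group and that every admissible pair occurs.

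\subsection{The structure of tight orientable rotary polyhedra}

Let $G=\gen{x,y}$ be a tight rotation group of type $\{p,q\}$, where $x=\s_1$ and $y=\s_2$. Let $M$ be its commutator subgroup, and put
\[ t=xy, \qquad w=x^2y^2=xtx^{-1}t, \qquad D=M\cap\gen x, \qquad E=M\cap\gen y. \]
It\^o's theorem \cite{Ito} states that a product of two abelian subgroups has an abelian commutator subgroup, so $M$ is abelian. Since $G=\gen{x,t}$, the group $M$ is the normal closure of $w$. The involution $t$ inverts $w$, and $G$ acts on $M$ through the abelian group $G/M$, so $t$ inverts all of $M$.

It follows that $M$ is a cyclic $\Z[X]$-module generated by $w$, with $X$ acting as conjugation by $x$. So there is a finite quotient ring $S$ of $\Z[X]$, in which $X$ is a unit, and an isomorphism $a\mapsto w^a$ from the additive group of $S$ to $M$, such that
\begin{equation}\label{eq:action}
xw^ax^{-1}=w^{Xa}, \qquad tw^at=w^{-a}, \qquad y^{-1}w^ay=w^{-Xa}.
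\end{equation}
The subgroups $D$ and $E$ are inverted by $t$ and centralized by $x$ and $y$, respectively. They are therefore normal, and they correspond to ideals of $S$. Writing $[j]$ for $[j]_{X^2}$, we obtain by induction in both directions that
\begin{equation}\label{eq:powers}
x^{2j}y^{2j}=w^{[j]} \qquad (j\in\Z).
\end{equation}

\begin{lemma}\label{l:structure}
We have $M\subseteq\gen{x^2}\gen{y^2}$. Moreover:
\begin{enumerate}
\item $M/D$ is cyclic of order $\hq$, and $m\mapsto y^{-1}my$ acts on it as the $\mu$-th power map for some $\mu\in U(\hq)$.
\item $M/E$ is cyclic of order $\hp$, and $m\mapsto xmx^{-1}$ acts on it as the $\lambda$-th power map for some $\lambda\in U(\hp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_D$ be the quotient ring of $S$ that corresponds to $M/D$. We first show that $\gen xM=\gen x\gen{y^2}$. The subgroup $\gen xM$ contains $x$ and $y^2$, so if the claim fails, then $q$ is even and $\gen xM=G$. In that case $M=[M,\gen x]$, which means that $X-1$ is a unit of $S$. Also $|S_D|=q$, so $S_D$ has a residue field $F$ of characteristic $2$. Let $M_0\le M$ correspond to the kernel of $S\to F$. The left cosets of $M_0\gen x$ in $G$ are the sets $w^aM_0\gen x$, indexed by $a\in F$, and $y$ acts on them by a map of the form $a\mapsto-X^{-1}a+b$. Since $-X^{-1}\ne1$ in $F$, this map has a fixed point. But $G=\gen y\gen x$ implies that $\gen y$ is transitive on these cosets, a contradiction.

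It follows that $|S_D|=\hq$. By (\ref{eq:powers}) we have $\gen xy^{2j}=\gen xw^{[j]}$, so the elements $[j]$ exhaust $S_D$, and hence every quotient ring of $S_D$. In a field where $X^2\ne1$, the element $[j]=(X^{2j}-1)/(X^2-1)$ never equals $-1/(X^2-1)$. So $X=\pm1$ in every residue field of $S_D$.

Suppose that the additive group of $S_D$ is not cyclic. Then for some prime $\ell$, the ring $S_D/\ell S_D$ is the quotient of $\Z_\ell[X]$ by a polynomial of degree at least $2$, whose irreducible factors are all of the form $X\pm1$. Taking a quadratic divisor of this polynomial, we obtain a quotient ring of order $\ell^2$ in which $\varepsilon=X^2-1$ satisfies $\varepsilon^2=0$, and in which $\varepsilon=0$ if $\ell=2$. There $[j]=j+\binom j2\varepsilon$ takes only $\ell$ values, a contradiction.

So $S_D\cong\Z_{\hq}$, and the image $\mu$ of $-X$ lies in $U(\hq)$. This proves (a). The same argument for the dual generators $y^{-1},x^{-1}$ proves (b) and shows that $M\subseteq\gen{x^2}\gen y$. Since also $M\subseteq\gen x\gen{y^2}$, uniqueness of the normal form gives $M\subseteq\gen{x^2}\gen{y^2}$.
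\end{proof}

We call $(\lambda,\mu)$ the \emph{pair} of $G$. It is immediate from the definition that the dual has pair $(\mu,\lambda)$, and that the enantiomorph, with generators $x^{-1},y^{-1}$, has pair $(\lambda^{-1},\mu^{-1})$.

\begin{proposition}\label{p:admissible}
The pair of $G$ is admissible for $\{p,q\}$.
\end{proposition}

\begin{proof}
The groups $M/E$ and $M/D$ correspond to the rings $\Z[X]/(\hp,X-\lambda)$ and $\Z[X]/(\hq,X+\mu)$. Therefore $M/DE$ has order $K=\gcd(\hp,\hq,\lambda+\mu)$, and the image of $D$ in $M/E\cong\Z_{\hp}$ is $K\Z_{\hp}$. Since $x$ centralizes $D$, we get $K(\lambda-1)=0$. So $d(\lambda)$ divides $K$, and dually so does $d(\mu)$.

If $p$ is odd, then $x\in\gen{x^2}\le M\gen y$. So $G=M\gen y$ and $M=[M,\gen y]$, which makes $\mu-1$ a unit of $\Z_{\hq}$. This and its dual give (A2).
\end{proof}

\subsection{Classification of tight orientable rotary polyhedra}

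Given an admissible pair $(\lambda,\mu)$ and an integer $j$, define $\psi_\lambda(j)\in\Z_{\hp}$ by
\begin{equation}\label{eq:psi}
[\psi_\lambda(j)]_{\lambda^2}=(1-\lambda)[-j]_{\lambda^2}.
\end{equation}
Lemma~\ref{l:period}, used modulo $\hp$ and modulo $d(\lambda)$, shows that
\begin{equation}\label{eq:psi-period}
\psi_\lambda(j)=\psi_\lambda(j') \quad\text{if and only if}\quad j\equiv j'\pmod{d(\lambda)}.
\end{equation}
Since $d(\lambda)$ divides $\hq$, we may regard $\psi_\lambda$ as a function on $\Z_{\hq}$.

\begin{proposition}\label{p:presentation}
A tight rotation group $G=\gen{x,y}$ of type $\{p,q\}$ with pair $(\lambda,\mu)$ is defined by the relations $x^p=y^q=(xy)^2=1$ and
\begin{equation}\label{eq:relations}
xy^{2j}x^{-1}=x^{2\psi_\lambda(j)}\,y^{2\phi_\mu(j)} \qquad (j\in\Z_{\hq}).
\end{equation}
In particular, $G$ is determined by its type and its pair.
\end{proposition}

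\begin{proof}
The element $xy^{2j}x^{-1}$ lies in the normal subgroup $\gen{x^2}M=\gen{x^2}\gen{y^2}$, so we may write it as $x^{2i}y^{2k}$. By (\ref{eq:powers}), it then belongs to $\gen xw^{[k]}$ and to $w^{[i]}\gen y$. The same equation gives $y^{2j}=x^{-2j}w^{[j]}=w^{-[-j]}x^{-2j}$, and so
\[ xy^{2j}x^{-1}=x^{-2j}w^{X[j]}=w^{(1-X)[-j]}y^{2j}. \]
Thus $w^{[k]}\equiv w^{X[j]}$ modulo $D$, and $w^{[i]}\equiv w^{(1-X)[-j]}$ modulo $E$. These congruences say that $k=\phi_\mu(j)$ and $i=\psi_\lambda(j)$.

In the group defined by the given relations, $t=xy$ satisfies $yt=x^{-1}$, and hence
\begin{equation}\label{eq:t-action}
y^{2j+1}t=x^{2\psi_\lambda(j)-1}y^{2\phi_\mu(j)}, \qquad y^{2\phi_\mu(j)}t=x^{1-2\psi_\lambda(j)}y^{2j+1}.
\end{equation}
As $\phi_\mu$ is a permutation, the set $\gen x\gen y$ is closed under right multiplication by $t$, as well as by $y$. So that group has order at most $pq$, and it must be $G$.
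\end{proof}

\begin{lemma}\label{l:odd}
Let $p$ be odd, and let $\rad(p)$ be the product of its prime divisors. Admissible pairs for $\{p,q\}$ exist only if $q$ is an even divisor of $2p$. In that case they are the pairs $(\lambda,-\lambda)$ with $\lambda\equiv1$ modulo $\rad(p)$ and modulo $p/\hq$.
\end{lemma}

\begin{proof}
Let $(\lambda,\mu)$ be admissible. By (A2) and (A1), $\hq=d(\mu)$ divides $p$ and $\lambda+\mu$, and $\lambda\equiv1\pmod{p/\hq}$. Since $\mu-1$ is a unit, we have $\mu\equiv-1$ and $\lambda\equiv1$ modulo each prime divisor of $\hq$. So $\lambda\equiv1\pmod{\rad(p)}$. In particular $d(\lambda)\ne p$, and then (A2) shows that $q$ is even. Conversely, the pairs described clearly satisfy (A1) and (A2).
\end{proof}

\begin{proposition}\label{p:existence}
Every admissible pair for $\{p,q\}$ is the pair of a tight rotation group of type $\{p,q\}$.
\end{proposition}

\begin{proof}
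Suppose first that $p$ and $q$ are even. Let $K=\gcd(\hp,\hq,\lambda+\mu)$, and consider the ring
\[ S=\{(v,v')\in\Z_{\hp}\times\Z_{\hq} : v\equiv v' \ (\mathrm{mod}\ K)\} \]
of order $\hp\hq/K$, with the unit $X=(\lambda,-\mu)$. The subring generated by $X$ contains $(\lambda+\mu,0)$ and $(\hq,0)$. So it contains $(K,0)$, and is all of $S$.

By Lemma~\ref{l:period}, we have $[K]_{X^2}=a_0+b_0$, where $a_0$ generates the additive group $K\Z_{\hp}\times0$ and $b_0$ generates $0\times K\Z_{\hq}$. Condition (A1) gives $Xa_0=a_0$ and $Xb_0=-b_0$. Therefore
\[ X^{2K}-1=(X^2-1)(a_0+b_0)=0, \qquad [2K]_X=(1+X)(a_0+b_0)=2a_0. \]
Let $M=\{w^a:a\in S\}$ be a multiplicative copy of the additive group of $S$. Since $X^{2K}=1$ and $Xa_0=a_0$, there is a cyclic extension $H=M\gen x$ of order $2K|M|=2\hp\hq$ with
\[ xw^ax^{-1}=w^{Xa}, \qquad x^{2K}=w^{a_0}. \]
In $H$ we have $(w^{-1}x)^k=w^{-[k]_X}x^k$, and in particular $(w^{-1}x)^{2K}=w^{-a_0}$. So $w^a\mapsto w^{-a}$ and $x\mapsto w^{-1}x$ define an endomorphism of $H$, and its square is the identity. Let $G=H\rtimes\gen t$, where $t$ has order $2$ and acts in this way, and let $y=x^{-1}t$. Then $|G|=pq$, $(xy)^2=1$, and $x^2y^2=xtx^{-1}t=w$. Equations (\ref{eq:action}) and (\ref{eq:powers}) hold, and the latter gives $y^{2K}=w^{b_0}$.

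Both $x$ and $y$ have order $2K$ in $G/M\cong\Z_{2K}\times\Z_2$. Hence
\[ M\cap\gen x=\gen{w^{a_0}}, \qquad M\cap\gen y=\gen{w^{b_0}}, \]
and the orders of $x$ and $y$ are $p$ and $q$. If $y^k\in\gen x$, then $k=2j$ is even and $[j]_{X^2}$ is a multiple of $a_0$. Its second coordinate is then zero, so $\hq$ divides $j$ and $y^k=1$. Thus $G=\gen x\gen y$ is a tight rotation group of type $\{p,q\}$. Since $X$ generates $S$, the commutator subgroup is $M$. The quotients $M/E$ and $M/D$ are given by the two coordinates of $S$, so the pair of $G$ is $(\lambda,\mu)$.

Up to duality, it remains to treat odd $p$. By Lemma~\ref{l:odd}, $q$ is even, and we may construct $G$ as above for the type $\{2p,q\}$ and the same pair. That lemma also shows that $S\cong\Z_p$, with $X\equiv1\pmod{\rad(p)}$. So $[p]_X=0$ by Lemma~\ref{l:period}, and $tx^pt=w^{-[p]_X}x^p=x^p$. Thus $x^p$ is a central involution. The quotient $G/\gen{x^p}$ has order $pq$ and is the product of the images of $\gen x$ and $\gen y$, so it is a tight rotation group of type $\{p,q\}$. The two cyclic groups that Lemma~\ref{l:structure} attaches to it are quotients of $M/D$ and $M/E$, and they have the same orders as those groups. So its pair is again $(\lambda,\mu)$.
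\end{proof}

\section{Tight orientable rotary $4$-polytopes}\label{s:rank4}

We now determine when two tight polytopes can be the facet and the vertex-figure of a third. That there is at most one such $4$-polytope was observed in \cite[Lemma 2.9]{CP}. We give a criterion for existence that is valid in every rank, and then translate it into congruences.

\subsection{An amalgamation criterion}

Let $n\ge4$. Let $A=\gen{\s_1,\ldots,\s_{n-2}}$ and $B=\gen{\s_2,\ldots,\s_{n-1}}$ be tight rotation groups that have the same subgroup $C=\gen{\s_2,\ldots,\s_{n-2}}$. A \emph{tight amalgam} of $A$ and $B$ is a tight rotation group of rank $n$ whose first $n-2$ generators give $A$ and whose last $n-2$ generators give $B$. Put
\[ x=\s_1, \qquad z=\s_{n-1}, \qquad t=\s_1\cdots\s_{n-2}, \qquad u=\s_2\cdots\s_{n-1}. \]
Then $t$ and $u$ are involutions, $A=\gen{C,t}$ and $B=\gen{C,u}$. The normal forms in $A$ and $B$ define functions $g,h\colon C\to C$, $f\colon C\to\Z_{p_1}$ and $e\colon C\to\Z_{p_{n-1}}$ by
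\begin{equation}\label{eq:fghe}
\gamma t=x^{f(\gamma)}g(\gamma), \qquad u\gamma=h(\gamma)z^{e(\gamma)}.
\end{equation}
The proof below builds the amalgam as a group of permutations of formal products, in the spirit of Neumann's permutational products \cite{Neumann}.

\begin{proposition}\label{p:amalgam}
A tight amalgam of $A$ and $B$ exists if and only if
\begin{equation}\label{eq:criterion}
g\circ h=h\circ g, \qquad f\circ h=-f, \qquad e\circ g=-e.
\end{equation}
It is then unique, and is defined by the relations of $A$ and $B$ together with $(\s_1\cdots\s_{n-1})^2=1$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of formal products $ab$ with $a\in A$ and $b\in B$, where $(a\gamma)b$ is identified with $a(\gamma b)$ for $\gamma\in C$. Every element of $\Omega$ is uniquely of the form $x^i\gamma z^k$ with $\gamma\in C$. The left multiplications $L_a$ by elements of $A$ commute with the right multiplications $R_b$ by elements of $B$. Define two more permutations of $\Omega$ by
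\[ L(x^ib)=x^{-i}(ub) \quad (b\in B), \qquad R(az^k)=(at)z^{-k} \quad (a\in A). \]
Clearly $L$ commutes with every $R_b$, and $R$ commutes with every $L_a$. Furthermore,
\begin{align*}
LR(x^i\gamma z^k)&=x^{-i-f(\gamma)}\,h(g(\gamma))\,z^{-k+e(g(\gamma))},\\
RL(x^i\gamma z^k)&=x^{-i+f(h(\gamma))}\,g(h(\gamma))\,z^{-k-e(\gamma)}.
\end{align*}
So (\ref{eq:criterion}) says exactly that $L$ and $R$ commute.

In a tight amalgam, $u$, $t$ and $xu=tz$ are involutions, so $u$ inverts $x$ and $t$ inverts $z$. The normal form identifies the amalgam with $\Omega$, and then $L$ is left multiplication by $u$ and $R$ is right multiplication by $t$. These commute, so (\ref{eq:criterion}) is necessary.

Conversely, suppose that $L$ and $R$ commute. Let $\G$ be generated by $L$ and all $L_a$, and let $\Delta$ be generated by $R$ and all $R_b$. On the subset $B$ of $\Omega$, the permutations $L$ and $L_\gamma$ with $\gamma\in C$ act as left multiplication by generators of $B$. So the $\G$-orbit of $1$ contains $B$, and hence contains $AB=\Omega$. Thus $\G$ is transitive, and by symmetry so is $\Delta$. Since $\G$ centralizes the transitive group $\Delta$, it acts regularly.

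As generators of $\G$ we take $L_{\s_1},\ldots,L_{\s_{n-2}}$ and $Z=L_{\s_2\cdots\s_{n-2}}^{-1}L$. The first $n-2$ of them generate a copy of $A$. The last $n-2$ act on the subset $B$ as left multiplication by $\s_2,\ldots,\s_{n-1}$. The group that they generate acts faithfully there, by regularity, so it is a copy of $B$. The product of all the generators is $L_xL\colon x^ib\mapsto x^{1-i}(ub)$, which is an involution. Finally, $L_x^iL_\gamma Z^k$ sends $1$ to $x^i\gamma z^k$, so each element of $\G$ has a unique normal form. Therefore $\G$ is a tight amalgam.

Now consider the group defined by the relations in the statement, and let $\bar A$ and $\bar B$ be the images of $A$ and $B$ in it. Since $t$ inverts $z$, the set $\bar A\bar B=\bar A\gen z$ is closed under right multiplication by $t$ and by $\bar B$, so it is the whole group. This group therefore has order at most $|\Omega|$, and it is isomorphic to any tight amalgam.
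\end{proof}

\subsection{Classification of tight orientable rotary $4$-polytopes}

Let $\gen{x,y}$ be the tight rotation group of type $\{p,q\}$ with pair $(\lambda,\mu)$. If we identify $\gen y$ with $\Z_q$, then the first equation of (\ref{eq:fghe}) reads
\begin{equation}\label{eq:fg}
y^k(xy)=x^{f(k)}y^{g(k)}.
\end{equation}
We call $f$ and $g$ the \emph{edge functions} of the group. Since $xy$ is an involution, $g$ is an involution and $f\circ g=-f$. By (\ref{eq:t-action}),
\[ g(2j+1)=2\phi_\mu(j), \qquad f(2j+1)=2\psi_\lambda(j)-1 \qquad (j\in\Z_{\hq}). \]
Note that doubling embeds $\Z_{\hq}$ in $\Z_q$ and $\Z_{\hp}$ in $\Z_p$, whatever the parities of $p$ and $q$.

\begin{lemma}\label{l:translate}
With this notation, let $\nu\in U(\hq)$, and let $h$ be an involution of $\Z_q$ such that $h(2j+1)=2\phi_\nu(j)$ for all $j$. Then:
\begin{enumerate}
\item $g\circ h=h\circ g$ if and only if $\mu^2=\nu^2$.
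\item $f\circ h=-f$ if and only if $d(\lambda)$ divides $\mu-\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Z_q$ has the form $2j+1$ or $h(2j+1)$. Each of the equations $(g\circ h)^2(k)=k$ and $f(h(k))=-f(k)$ holds at $k$ if and only if it holds at $h(k)$. So it is enough to test them at $k=2j+1$.

Let $\theta=\phi_\mu^{-1}\phi_\nu$. Then $g(h(2j+1))=2\theta(j)+1$, and (a) follows from Lemma~\ref{l:phi}. Next,
\[ f(h(2j+1))=-f(g(h(2j+1)))=1-2\psi_\lambda(\theta(j)). \]
So $f\circ h=-f$ if and only if $\psi_\lambda\circ\theta=\psi_\lambda$. By (\ref{eq:psi-period}), this means that $\theta$ reduces to the identity modulo the divisor $d(\lambda)$ of $\hq$. Now (b) follows from Lemma~\ref{l:phi} with $N=d(\lambda)$.
\end{proof}

\begin{theorem}\label{t:rank4}
Let $A=\gen{x,y}$ and $B=\gen{y,z}$ be the tight rotation groups of types $\{p,q\}$ and $\{q,r\}$ with pairs $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$. They have a tight amalgam if and only if $\mu_1^2=\lambda_2^2$ and both $d(\lambda_1)$ and $d(\mu_2)$ divide $\mu_1-\lambda_2$.
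\end{theorem}

\begin{proof}
The functions $f$ and $g$ in (\ref{eq:fghe}) are the edge functions of $A$. Inverting the equation $(yz)y^k=y^{h(k)}z^{e(k)}$ shows that $e$ and $h$ are the edge functions of the dual $\gen{z^{-1},y^{-1}}$ of $B$, whose pair is $(\mu_2,\lambda_2)$. So we may apply Lemma~\ref{l:translate} to $A$ with $\nu=\lambda_2$, and to the dual of $B$ with $\nu=\mu_1$. This turns the three conditions in (\ref{eq:criterion}) into the three stated ones.
\end{proof}

For example, let $m$ be an odd prime and $\alpha\ge2$. The lists for the type $\{2m,m^\alpha,2m\}$ are $(-1,s;s,-1)$ with $s\equiv1\pmod{m^{\alpha-1}}$. The middle entries are forced to agree, which is the restriction $k_1=k_2$ found in \cite[Section 4.2]{CP}. For the type $\{8,2^\beta,8\}$ with $\beta\ge5$, the lists $(-1,1\pm2^{\beta-3};1\pm2^{\beta-3},-1)$ are allowed for all four choices of signs, in agreement with the four groups of that type found there.

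\section{Tight polytopes of rank $5$ and higher}

Given a tight rotation group of any rank $n\ge3$, let $(\lambda_i,\mu_i)$ be the pair of $\gen{\s_i,\s_{i+1}}$. These pairs form the \emph{list} of the group. From rank $5$ on, the amalgamation criterion involves only the two ends of the list.

\begin{lemma}\label{l:high}
Let $A$ and $B$ be as in Proposition~\ref{p:amalgam}, with $n\ge5$. They have a tight amalgam if and only if $\lambda_1$, $\mu_1$, $\lambda_{n-2}$ and $\mu_{n-2}$ all have square $1$.
\end{lemma}

\begin{proof}
Let $\tau_i=\s_1\cdots\s_i$. For $3\le i\le n-2$, the involution $\tau_{i-1}$ inverts $\s_i$, and so $\s_i^k\tau_i=\tau_{i-1}\s_i^{1-k}$. Identify $\s_2^{k_2}\cdots\s_{n-2}^{k_{n-2}}\in C$ with $(k_2,\ldots,k_{n-2})$, and put $\iota(k)=1-k$. Moving $t=\tau_{n-2}$ to the left one factor at a time, and dually moving $u$ to the right, we find that
\begin{align*}
g(k_2,\ldots,k_{n-2})&=(g_0(k_2),\iota(k_3),\ldots,\iota(k_{n-2})), & f(k_2,\ldots,k_{n-2})&=f_0(k_2),\\
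h(k_2,\ldots,k_{n-2})&=(\iota(k_2),\ldots,\iota(k_{n-3}),h_0(k_{n-2})), & e(k_2,\ldots,k_{n-2})&=e_0(k_{n-2}).
\end{align*}
Here $f_0,g_0$ are the edge functions of $\gen{\s_1,\s_2}$, and $e_0,h_0$ are those of the dual of $\gen{\s_{n-2},\s_{n-1}}$. There are at least two coordinates, so (\ref{eq:criterion}) is equivalent to
\[ g_0\circ\iota=\iota\circ g_0, \qquad f_0\circ\iota=-f_0, \]
together with the same equations for $h_0$ and $e_0$.

Since $\iota(2j+1)=-2j=2\phi_1(j)$, Lemma~\ref{l:translate} applies with $\nu=1$. It shows that the displayed equations hold if and only if $\mu_1^2=1$ and $d(\lambda_1)$ divides $\mu_1-1$. By (A1), the second condition says that $d(\lambda_1)$ divides $\lambda_1+1$, that is, $\lambda_1^2=1$. The equations for $h_0$ and $e_0$ are handled dually.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We show by induction on $n$ that sending a tight rotation group to its list is a bijection onto the lists that satisfy (a), (b) and (c). For $n=3$, this is Propositions~\ref{p:admissible}, \ref{p:presentation} and \ref{p:existence}. For $n\ge4$, every tight rotation group is the unique tight amalgam of its subgroups $A$ and $B$, so it is determined by its list. Theorem~\ref{t:rank4} then settles $n=4$.

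Let $n\ge5$. By induction and Lemma~\ref{l:high}, a list occurs if and only if its first $n-3$ pairs and its last $n-3$ pairs both satisfy the conditions for rank $n-1$, and the entries of its first and last pairs have square $1$. (The two groups of rank $n-1$ have the same subgroup $C$, because $C$ is determined by its list.) These requirements follow from (a), (b) and (c). Conversely, they clearly imply (a) and (b), and also (c) if $n\ge6$. If $n=5$, then (c) follows from $\lambda_2^2=\mu_1^2=1$ and $\mu_2^2=\lambda_3^2=1$.

The statement on duality follows from the case of polyhedra. To find the $i$-th pair of $\calP^*$ we may use the base flag $\Phi^i$, which inverts $\s_i$ and $\s_{i+1}$ and so gives $(\lambda_i^{-1},\mu_i^{-1})$. Hence $\calP\cong\calP^*$ if and only if every entry is its own inverse.
\end{proof}

In particular, this gives a new proof that there are no tight chiral polytopes of rank $5$ or more \cite{non-flat,CP}. The next result follows by induction from Propositions~\ref{p:presentation} and \ref{p:amalgam}.

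\begin{corollary}\label{c:presentation}
The rotation group with list $(\lambda_1,\mu_1;\ldots;\lambda_{n-2},\mu_{n-2})$ is defined by the relations \textup{(\ref{eq:standard})} and
\[ \s_i\,\s_{i+1}^{2j}\,\s_i^{-1}=\s_i^{2\psi_{\lambda_i}(j)}\,\s_{i+1}^{2\phi_{\mu_i}(j)} \qquad (1\le i\le n-2,\ j\in\Z_{\hp_{i+1}}), \]
where $\phi$ and $\psi$ are given by \textup{(\ref{eq:phi})} and \textup{(\ref{eq:psi})}.
\end{corollary}

\begin{corollary}\label{c:facet}
Every tight chiral polyhedron of type $\{p,q\}$ is the facet of a self-dual tight chiral $4$-polytope of type $\{p,q,p\}$.
\end{corollary}

\begin{proof}
If the polyhedron has pair $(\lambda,\mu)$, use the list $(\lambda,\mu;\mu,\lambda)$.
\end{proof}

\section{Schl\"afli types and enumeration}

By the Chinese remainder theorem, the conditions of Theorem~\ref{t:main} can be solved independently at each prime $\ell$. To do so we replace each modulus $\hp_i$ by its $\ell$-part, keeping (A2) in force whenever the relevant entry of the type is odd. A list is chiral if and only if it is \emph{chiral at $\ell$} for some $\ell$, meaning that one of its reduced entries has square different from $1$.

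Fix $\ell$, and let $\epsilon=1$ if $\ell=2$ and $\epsilon=0$ otherwise. We use the following elementary facts about $\nu,\nu'\in U(\ell^\alpha)$.
\begin{itemize}
\item[(F1)] If $\nu^2\ne1$, then $\ell^*$ divides $d(\nu)$, and $(\ell^*)^2$ divides $\ell^\alpha$.
\item[(F2)] If $\ell^*$ divides $\ell^\alpha$ and $\nu\equiv-1\pmod{\ell^*}$, then $d(\nu)=\ell^{\alpha-\epsilon}$.
\item[(F3)] If $\ell^*$ divides $\ell^\alpha$ and $\nu\equiv\pm\nu'\pmod{\ell^{\alpha-\epsilon}}$, then $\nu^2=(\nu')^2$.
\end{itemize}

\subsection{The types of tight chiral $4$-polytopes}

\begin{proof}[Proof of Theorem~\ref{t:types}]
The condition on odd entries is necessary by Lemma~\ref{l:odd}, so we assume it. Then there is a list of type $\{p,q,r\}$: for each of $\{p,q\}$ and $\{q,r\}$, take the pair $(1,-1)$ if the first entry is odd, $(-1,1)$ if the second is odd, and $(1,1)$ otherwise. Theorem~\ref{t:main}(b) holds because $d(\lambda_1)=d(\mu_2)=1$ if $q$ is even, and $\mu_1=\lambda_2$ if $q$ is odd. So there is a solution at every prime, and we only need to decide when there is a chiral solution at a given prime $\ell$.

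Let $\ell^\alpha,\ell^\beta,\ell^\gamma$ be the $\ell$-parts of $\hp,\hq,\hat r$. If $\alpha,\beta,\gamma$ are positive, then $(a,b,c)=(\alpha+\epsilon,\beta+\epsilon,\gamma+\epsilon)$. So the cases (a)--(e) can be restated as follows.
\begin{itemize}
\item[(I)] $\ell^\beta\ge\ell^*$, $\min(\alpha,\gamma)\ge\beta-\epsilon$, and $\ell^{\max(\alpha,\beta,\gamma)}\ge(\ell^*)^2$. This is (a) or (c).
\item[(II)] $\ell^\beta\ge(\ell^*)^2$, both $\alpha$ and $\gamma$ lie in $[1+\epsilon,\beta+\epsilon]$, and $p,r$ are even. This is (b) or (d).
\item[(III)] $\ell=2$ and, up to duality, $\alpha=\beta+1\ge4$ and $\gamma\ge1$. This is (e).
\end{itemize}
If $q$ is odd, then (I) forces $\ell$ to be odd and $\alpha=\beta=\gamma$, so that (II) holds too. For sufficiency we may therefore assume that $q$ is even in (I). The following lists then satisfy (A1) and (A2), by (F2). They are chiral at $\ell$, and they satisfy Theorem~\ref{t:main}(b) because their middle entries agree.
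\[
\begin{array}{lll}
\text{(I)} & (s,-s;\,-s,s), & s=1+\ell^{\max(\alpha,\beta,\gamma)}/\ell^*,\\[2pt]
\text{(II)} & (-s,s;\,s,-s), & s=1+\ell^\beta/\ell^*,\\[2pt]
\text{(III)} & (-s,s;\,s,1), & s=1+2^{\beta-1}.
\end{array}
\]

For necessity, let $(\lambda_1,\mu_1;\lambda_2,\mu_2)$ be a chiral solution at $\ell$. By (F1) and (A1), we have $\ell^\beta\ge\ell^*$ and $\ell^{\max(\alpha,\beta,\gamma)}\ge(\ell^*)^2$. If $\mu_1\equiv\lambda_2\equiv-1\pmod{\ell^*}$, then (F2) and (A1) give (I). So we assume that at least one of $\mu_1,\lambda_2$ is congruent to $1$ modulo $\ell^*$.

Suppose first that $\mu_1^2=\lambda_2^2\ne1$. Then $\ell^\beta\ge(\ell^*)^2$, and $\ell^*$ divides $\ell^\alpha$, $\ell^\gamma$, $\lambda_1+\mu_1$ and $\lambda_2+\mu_2$. If $\mu_1\equiv\lambda_2\equiv1\pmod{\ell^*}$, then $\lambda_1\equiv\mu_2\equiv-1$. So $\alpha,\gamma\le\beta+\epsilon$ by (F2) and (A1), while $p$ and $r$ are even by (A2). This is (II).

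Otherwise, up to duality, $\mu_1\equiv1$ and $\lambda_2\equiv-1\pmod{\ell^*}$. By Theorem~\ref{t:main}(b), neither $d(\lambda_1)$ nor $d(\mu_2)$ is divisible by $\ell^*$. Since $d(\lambda_1)=\ell^{\alpha-\epsilon}$, this forces $\ell=2$ and $\alpha=2$. We also have $\mu_2\equiv1\pmod{2^{\gamma-1}}$, and $\lambda_2\equiv-\mu_2$ modulo $d(\lambda_2)=2^{\beta-1}$. If $\gamma\ge\beta$, then (F3) would give $\lambda_2^2=1$. So $\gamma<\beta$, and again (II) holds.

Now suppose that $\mu_1^2=\lambda_2^2=1$. Up to duality, $\lambda_1^2\ne1$. Then $\ell^\alpha\ge(\ell^*)^2$, the number $d(\lambda_1)$ is divisible by $\ell^*$, and
\[ \lambda_2\equiv\mu_1\equiv-\lambda_1\pmod{d(\lambda_1)}. \]
By our assumption $\lambda_1\equiv-1\pmod{\ell^*}$, so $d(\lambda_1)=\ell^{\alpha-\epsilon}$ and $\beta\ge\alpha-\epsilon$. If $\beta\ge\alpha$, then (F3) would give $\lambda_1^2\equiv\mu_1^2\equiv1\pmod{\ell^\alpha}$. So $\ell=2$ and $\alpha=\beta+1$. Similarly, $\lambda_2=1$ would give $\lambda_1^2=1$. Hence $d(\lambda_2)>1$, and (A1) implies that $\gamma\ge1$. This is (III).
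\end{proof}

For example, there is no tight chiral $4$-polytope of type $\{6,18,54\}$. Yet there are tight chiral polyhedra of types $\{6,18\}$ and $\{18,54\}$, and the type is an entrywise multiple of the atomic types $\{3,6,9\}$ and $\{6,9,6\}$.

\subsection{The number of tight chiral polyhedra}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|l|} \hline
Prime & Exponents ($\alpha\le\beta$) & $N_\ell$ & $N'_\ell$ \\ \hline
any $\ell$ & $\alpha=0$ & $1$ & $1$ \\ \hline
$\ell$ odd & $1\le\alpha=\beta$ & $1+2\ell^{\alpha-1}$ & $3$ \\
 & $1\le\alpha<\beta$ & $1+\ell^\alpha$ & $2$ \\ \hline
$\ell=2$ & $\alpha=\beta=1$ & $1$ & $1$ \\
 & $\alpha=1$, $\beta\ge2$ & $2$ & $2$ \\
 & $\alpha=\beta=2$ & $4$ & $4$ \\
 & $\alpha=2$, $\beta=3$ & $6$ & $6$ \\
 & $\alpha=2$, $\beta\ge4$ & $6$ & $4$ \\
 & $3\le\alpha=\beta$ & $4+2^\alpha$ & $12$ \\
 & $3\le\alpha=\beta-1$ & $4+3\cdot2^{\alpha-1}$ & $10$ \\
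 & $3\le\alpha\le\beta-2$ & $4+3\cdot2^{\alpha-1}$ & $8$ \\ \hline
\end{tabular}
\caption{The number $N_\ell$ of solutions of (A1) in $U(\ell^\alpha)\times U(\ell^\beta)$, and the number $N'_\ell$ of those in which both entries have square $1$.}
\label{tab:count}
\end{table}

\begin{theorem}\label{t:count}
If $p$ and $q$ are even, then the number of tight chiral polyhedra of type $\{p,q\}$, up to isomorphism and without orientation, is
\[ \frac12\Bigl(\prod_\ell N_\ell-\prod_\ell N'_\ell\Bigr). \]
Here $N_\ell$ and $N'_\ell$ are given by Table~\ref{tab:count}, where $\alpha$ and $\beta$ are the smaller and the larger of the exponents of $\ell$ in $p/2$ and $q/2$. If $p$ is odd and $q$ is an even divisor of $2p$, then the number for each of the types $\{p,q\}$ and $\{q,p\}$ is
\[ \frac12\bigl(\gcd(q/2,\ p/\rad(p))-1\bigr). \]
For all other types it is $0$.
\end{theorem}

\begin{proof}
Each chiral polyhedron accounts for two admissible pairs. If $p$ is odd and $q$ is an even divisor of $2p$, then Lemma~\ref{l:odd} gives $\gcd(q/2,p/\rad(p))$ pairs, of which only $(1,-1)$ is regular. The same lemma and its dual exclude the other types with an odd entry. It remains to justify the table. We count the solutions $(\lambda,\mu)\in U(\ell^\alpha)\times U(\ell^\beta)$ of (A1) according to $K=\gcd(\ell^\alpha,\ell^\beta,\lambda+\mu)$, without assuming that $\alpha\le\beta$.

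If $\ell^*$ does not divide $K$, then both entries have square $1$, by (F1). When $\ell$ is odd or $\alpha\beta=0$, the only such solution is $(1,1)$. Otherwise these solutions are the pairs of odd residues with $2(\lambda-1)=0$ and $2(\mu-1)=0$, and with $\lambda\equiv\mu\pmod4$ if $\alpha,\beta\ge2$. There is one if $\alpha=\beta=1$, there are four if $\alpha,\beta\ge3$, and there are two in the other cases.

If $\ell^*$ divides $K$, then exactly one entry is congruent to $-1$ modulo $\ell^*$. We count the solutions where this entry is $\lambda$; the others are counted by exchanging $\alpha$ and $\beta$. By (F2), the possible values of $K$ are the elements of $\{\ell^{\alpha-\epsilon},\ell^\alpha\}$ with $\ell^*\le K\le\ell^\beta$. For each of them, $\mu$ may be any of the $\min(K,\ell^\beta/\ell^*)$ residues with $\mu\equiv1\pmod{\ell^*}$ and $K(\mu-1)=0$.

If $\alpha\le\beta$, then $\lambda=K-\mu$ is determined, and $\mu^2=1$ implies $\lambda^2=1$ by (F3). The equation $\mu^2=1$ leaves two choices of $\mu$ if $\ell=2$ and $\beta\ge3$, and one choice otherwise. If $\alpha>\beta$, then $\ell=2$ and $\alpha=\beta+1$. Now both lifts of $-\mu$ may serve as $\lambda$, and $\lambda^2=1$ if and only if $\mu=1$. Adding these contributions gives the table.
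\end{proof}

\section{Concluding remarks}

Theorem~\ref{t:main} completes the classification of tight chiral polytopes. It also explains why they stop at rank $4$. In rank $5$ the two outer sections of rank $3$ are regular, and the equations $\mu_i^2=\lambda_{i+1}^2$ then force the medial section to be regular as well.

We have not treated the tight non-orientably regular polytopes. Those of rank $3$ are classified in \cite{tight3}, and it would be natural to approach the higher ranks through a version of Proposition~\ref{p:amalgam} for full automorphism groups.

\end{document}
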